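\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\HF}{H_{\mathcal F}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\supp}{\operatorname{supp}}

\title[Margulis measures and superadditivity]{Margulis Measures on Expanding Foliations: A Short Proof by Superadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a diffeomorphism that expands a one-dimensional foliation $\cF$ with homogeneous exponential growth. Buzzi, Shi, Yang and Yang proved that if $f$ is $C^{1+\alpha}$, then the conditional measures of an ergodic measure of maximal $\cF$-entropy are uniformly equivalent to certain reference measures on the leaves. We give a short proof of this theorem. The lower limit of the rescaled lengths of the iterates of a set is superadditive, and this is enough to run Ledrappier's convexity argument without first constructing a leafwise measure. The proof determines the conditional measures exactly, works for $C^1$ diffeomorphisms, and does not use ergodicity. The accompanying rigidity theorem follows in a few lines.
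\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Margulis \cite{Margulis} described the measure of maximal entropy of a mixing Anosov system through measures on its invariant leaves. For a diffeomorphism $f$, the measures $m_x$ on the unstable leaves have two basic features:
\begin{enumerate}
\item (Scaling) $m_{f(x)}(f(E))=e^{h_{\mathrm{top}}(f)}m_x(E)$ for Borel subsets $E$ of the leaf.
\item (Holonomy invariance) Sliding a set along stable leaves does not change its mass.
\end{enumerate}
He obtained them by applying a fixed point theorem to the rescaled volumes of iterated sets.

The usual route to such a description beyond uniform hyperbolicity has two stages. One first builds a measurable family of leafwise measures with exact scaling. One then shows that measures of maximal entropy disintegrate along this family, using the convexity argument that Ledrappier \cite{L84} and Ledrappier--Young \cite[Section 6]{LY} devised for SRB measures. See Bedford--Lyubich--Smillie \cite{BLS} and Buzzi--Fisher--Tahzibi \cite{BFT}, and also \cite{TY,UVYY} for systems that factor over an Anosov map. The first stage takes real work. It rests on Margulis' method in \cite{BFT}, on a Carath\'eodory construction in \cite{CPZ}, and on the conjugacy to a linear model in Humbert's recent paper \cite{Humbert}. Humbert's earlier work on $\TT^3$ combines a compactness argument with dimension theory, the latter to obtain measurability; see \cite[Section 1.6]{Humbert}.

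Buzzi, Shi, Yang and Yang \cite{BSYY} treat a one-dimensional expanding foliation $\cF$ with no transverse structure at all. Their hypothesis, \emph{homogeneous exponential growth}, says that the $n$th iterate of a unit arc in a leaf has length comparable to $e^{n\HF}$. From it they obtain \emph{weak Margulis measures}, which scale up to a bounded factor. Their main theorem \cite[Theorem 3.2]{BSYY} states that for $f$ of class $C^{1+\alpha}$, the conditional measures of an ergodic measure of maximal $\cF$-entropy are uniformly equivalent to the weak Margulis measures. They prove absolute continuity by contradiction, using a distortion estimate and a count of the partition elements that meet a set of points of infinite density. A separate averaging argument, modelled on one of Sinai, gives the converse and the uniform bounds.

In this paper we reprove that theorem from one observation: the convexity argument does not need a measure. A \emph{superadditive} set function with exact scaling will do, and one is given by the formula
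\[
\rho(E)=\liminf_{n\to\infty}e^{-n\HF}\operatorname{length}(f^n(E)).
\]
Scaling is a shift of the index, superadditivity is Fatou's lemma, and measurability comes from Tonelli's theorem. Thus the first stage of the usual route disappears, and so do the counting, distortion and averaging arguments of \cite{BSYY}. Additivity of $\rho$ on typical leaves is a conclusion of the proof: the conditional measure on an arc $D$ gives each subarc $I$ the mass
\[
\rho(I)/\rho(D).
\]
The precise statement is Theorem~\ref{t.main}. It holds for $C^1$ diffeomorphisms and non-ergodic measures, has an explicit constant, and shows that the conditional measures are themselves weak Margulis measures. Theorem~\ref{t.rigidity} recovers the rigidity result \cite[Theorem 4.1]{BSYY} in the same generality.

Much of what we use is due to others. The setting and the reference measures come from \cite{BSYY}, and rescaled lengths go back to Margulis. The partitions of Section~\ref{ss.setup} and the fact that a coboundary with integrable positive part has integral zero come from Ledrappier--Strelcyn \cite{LS}. Lemma~\ref{l.key} follows the pattern of Ledrappier's argument. Our contribution is to apply it to $\rho$ in place of a measure. We prove every step from standard measure theory and the basic properties of conditional measures. The results of \cite{BSYY} on holonomies and on particular examples are not revisited.

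\section{Rescaled lengths: a general setting}\label{s.general}

Throughout, $f$ is a $C^1$ diffeomorphism of a compact Riemannian manifold $M$, and $\cF$ is an invariant continuous foliation by $C^1$ curves. We write $J(x)=\|Df|_{T_x\cF}\|$ and assume that $1<\lambda<J<K$ for some constants $\lambda,K$.

For subsets of a leaf, metric and topological terms refer to the intrinsic distance, and $|E|$ is the length of $E$. No leaf is a circle, since its backward iterates would be arbitrarily short leaves. Hence every leaf is isometric to $\RR$. A \emph{disk} is a bounded interval of positive length in a leaf, with or without its endpoints. We write $a\asymp_L b$ when $L^{-1}b\le a\le Lb$.

\subsection{Construction}

The two notions in the next definition are those of \cite[Section 2.1]{BSYY}.

\begin{definition}\label{d.growth}
The foliation $\cF$ has \emph{homogeneous exponential growth} if there are $\HF>0$ and $C>1$ such that
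\begin{equation}\label{e.growth}
|f^n(D)|\asymp_C e^{n\HF}\qquad\text{for all $n\in\NN$ and all disks $D$ with $1\le|D|<K$.}
\end{equation}
The set $\Gamma(D)$ of \emph{weak Margulis measures} on a disk $D$ consists of the weak-$*$ limit points of the probability measures on $\overline D$ given by
\[
\nu_n^D(E)=\frac{|f^n(E)|}{|f^n(D)|}.
\]
\end{definition}

We assume \eqref{e.growth} from now on. The number $\HF$ is then the growth rate of the length of every disk, which is the topological entropy of $f$ along $\cF$ in the sense of \cite{HSX,HHW}.

\begin{definition}
For a Borel subset $E$ of a leaf, let
\[
\rho(E)=\liminf_{n\to\infty}e^{-n\HF}|f^n(E)|,\qquad
\overline\rho(E)=\limsup_{n\to\infty}e^{-n\HF}|f^n(E)|.
\]
\end{definition}

Neither quantity changes when finitely many points are added to $E$ or removed from it.

\subsection{Properties of the rescaled length}

For a disk $I$ with $|I|\le1$, let $n_0(I)$ be the least $k\ge0$ with $|f^k(I)|\ge1$.

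\begin{proposition}\label{p.rho}
The set function $\rho$ has the following properties.
\begin{enumerate}
\item (Scaling) $\rho(f(E))=e^{\HF}\rho(E)$.
\item (Superadditivity) If $E_1,E_2,\dots$ are disjoint Borel subsets of $E$, then $\sum_i\rho(E_i)\le\rho(E)$. In particular, $\rho$ is monotone.
\item (Size) Every disk $I$ satisfies $0<\rho(I)\le\overline\rho(I)\le C^2\rho(I)<\infty$. If $|I|\le1$, then $\rho(I)\asymp_C e^{-n_0(I)\HF}$. In particular, $\rho(I)\to0$ as $|I|\to0$.
\item (Comparison) Every $\nu\in\Gamma(D)$ is non-atomic, and $\nu(I)\asymp_{C^2}\rho(I)/\rho(D)$ for all disks $I\subset D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (1) follows by shifting $n$, and (2) is Fatou's lemma for series.

If $|I|\le1$, then \eqref{e.growth} applies to $f^{n_0(I)}(I)$. So both $\rho(I)$ and $\overline\rho(I)$ are within a factor $C$ of $e^{-n_0(I)\HF}$. Also $K^{n_0(I)}|I|\ge1$, so $n_0(I)\to\infty$ as $|I|\to0$. A longer disk $I$ splits into finitely many disks $I_i$ of length at most one, and by (2),
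\[
\overline\rho(I)\le\sum_i\overline\rho(I_i)\le C^2\sum_i\rho(I_i)\le C^2\rho(I).
\]
The two sums are positive and finite, which proves (3).

For a disk $I\subset\overline D$, every limit point of the numbers $\nu_n^D(I)$ lies between $\rho(I)/\overline\rho(D)$ and $\overline\rho(I)/\rho(D)$, hence within a factor $C^2$ of $\rho(I)/\rho(D)$. Let $\nu=\lim_k\nu^D_{n_k}$. When $I$ is open in $\overline D$ we have $\nu(I)\le\liminf_k\nu^D_{n_k}(I)$. Shrinking $I$ to a point shows that $\nu$ has no atoms. Therefore $\nu(I)=\lim_k\nu^D_{n_k}(I)$ for every disk $I\subset D$, and (4) follows.
\end{proof}

\begin{remark}
The properties of $\Gamma$ listed in \cite[Theorem 2.5]{BSYY} can be read off from this, although we will not need them. Invariance holds because $f_*\nu^D_{n+1}=\nu_n^{f(D)}$. The Gibbs property is (3) combined with (4). For $\nu_i\in\Gamma(D_i)$, items (1) and (4) give
\[
\frac{d(f^n_*\nu_1)}{d\nu_2}\asymp_{C^4}e^{-n\HF}\,\frac{\rho(D_2)}{\rho(D_1)}\qquad\text{on }f^n(D_1)\cap D_2.
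\]
This yields conformality and, for $n=0$, equivalence on overlaps.
\end{remark}

\section{Rescaled lengths and measures of maximal \texorpdfstring{$\cF$}{F}-entropy}\label{s.main}

\subsection{Setup}\label{ss.setup}

Let $\mu$ be an $f$-invariant Borel probability measure. For a measurable partition $\zeta$, let $\zeta(x)$ be the element containing $x$ and $\mu_x^\zeta$ the conditional measure on it. If $\zeta'$ refines $\zeta$, put
\[
H_\mu(\zeta'\mid\zeta)=-\int\log\mu^\zeta_x(\zeta'(x))\,d\mu(x).
\]
We use two standard facts from \cite{Rokhlin}. \emph{Transitivity:} for almost every $x$, the measures $\mu_y^{\zeta'}$ are also the conditional measures of $\mu^\zeta_x$ with respect to $\zeta'$. \emph{The chain rule:} if $\zeta''$ refines $\zeta'$, then $H_\mu(\zeta''\mid\zeta)=H_\mu(\zeta''\mid\zeta')+H_\mu(\zeta'\mid\zeta)$.

We now recall how entropy along $\cF$ is defined in \cite[Sections 2.4 and 3]{Yang}. Take a finite Borel partition $\cA$ of $M$, and for each of its elements a foliation box that contains it and has plaques of length at most one. The union $\partial\cA$ of the boundaries in $M$ of the elements is required to satisfy
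\begin{equation}\label{e.boundary}
\sum_{j\ge0}\mu\{x: d(x,\partial\cA)\le\lambda^{-j}\}<\infty,
\end{equation}
where $d$ is the distance in $M$. Such partitions exist. Indeed, for each $z\in M$ the function $r\mapsto\sum_j\mu\{x:|d(x,z)-r|\le\lambda^{-j}\}$ has integral at most $2\sum_j\lambda^{-j}$, so it is finite for almost every $r>0$. A finite cover by small balls with such radii generates a suitable $\cA$.

Let $\beta(x)$ be the intersection of $\cA(x)$ with the plaque through $x$ of the corresponding box, and set
\[
\xi_n=\bigvee_{j\ge-n}f^j(\beta),\qquad \mu^n_x=\mu_x^{\xi_n}\qquad(n\in\ZZ).
\]
Thus $\xi_n(x)=f^{-n}(\xi_0(f^n(x)))$ is a bounded Borel subset of the leaf $\cF(x)$, of diameter at most $\lambda^{-n}$ when $n\ge0$. A leaf contains only countably many plaques of each box. Hence for $m<n$, each element of $\xi_m$ is a countable union of elements of $\xi_n$.

The \emph{$\cF$-entropy} of $\mu$ is $h^\cF_\mu(f)=H_\mu(\xi_1\mid\xi_0)$. It does not depend on the choices made; see \cite[Lemma 3.1.2]{LY} and \cite[Section 2.4]{Yang}. As in \cite{BSYY}, we call $\mu$ a \emph{measure of maximal $\cF$-entropy} if $h^\cF_\mu(f)=\HF$. In that case invariance and the chain rule give
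\begin{equation}\label{e.entropy}
H_\mu(\xi_n\mid\xi_m)=(n-m)\HF\qquad\text{for all }m<n.
\end{equation}

\begin{theorem}\label{t.main}
Let $\cF$ be a one-dimensional expanding foliation of a $C^1$ diffeomorphism $f$ satisfying \eqref{e.growth}, and let $\mu$ be a measure of maximal $\cF$-entropy, ergodic or not. Let $\eta$ be any measurable partition whose elements are almost all disks. Then for $\mu$-almost every $x$, with $D=\eta(x)$:
\begin{enumerate}
\item $\mu^\eta_x(I)=\rho(I)/\rho(D)$ for every disk $I\subset D$;
\item $\mu^\eta_x$ is equivalent to every $\nu\in\Gamma(D)$, and $C^{-2}\le d\mu_x^\eta/d\nu\le C^2$;
\item $\mu_x^\eta\in\Gamma(D)$.
\end{enumerate}
Moreover, $\supp\mu$ is a union of leaves of $\cF$.
\end{theorem}

\begin{remark}
The partition $\cF_\cA$ of \cite[Section 3.1]{BSYY} is a measurable partition into disks. With this choice of $\eta$, item (2) and the last assertion give \cite[Theorem 3.2]{BSYY}, with the constant $L_1=C^2$.
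\end{remark}

We first prove the formula in (1) for the elements of the partitions $\xi_n$, then for disks, and finally pass to $\eta$.

\subsection{The proof of the formula on partition elements}

The first lemma is the Borel--Cantelli argument of \cite{LS}; see also \cite[Section 3]{Yang}.

\begin{lemma}\label{l.partition}
For $\mu$-almost every $x$, each disk in $\cF(x)$ is contained in some $\xi_m(x)$, and each $\xi_n(x)$ is a neighborhood of $x$ in $\cF(x)$.
\end{lemma}

\begin{proof}
Fix an integer $R\ge1$, and let $B$ be the disk of radius $R$ centered at $x$. A shift of the index shows that the series \eqref{e.boundary} still converges with $R\lambda^{-j}$ in place of $\lambda^{-j}$. By invariance and the Borel--Cantelli lemma, for almost every $x$ there is $k\ge0$ such that $d(f^{-j}(x),\partial\cA)>R\lambda^{-j}$ for all $j\ge k$. For these $j$ the disk $f^{-j}(B)$ misses $\partial\cA$. Being connected, it lies in $\beta(f^{-j}(x))$. Hence $B\subset\xi_{-k}(x)$, which proves the first claim.

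By \eqref{e.boundary} we have $\mu(\partial\cA)=0$, so almost every orbit avoids $\partial\cA$. Then each set $(f^j(\beta))(x)$ is a neighborhood of $x$ in its leaf. The set $\xi_n(x)$ contains the intersection of $B$ with finitely many of these.
\end{proof}

By Lemma~\ref{l.partition} and Proposition~\ref{p.rho}, we have $0<\rho(\xi_n(x))<\infty$ almost everywhere. These functions of $x$ are Borel. Indeed, the relation $\{(x,y):y\in\xi_0(x)\}$ is Borel, so Tonelli's theorem in a foliation box shows that
\[
|f^k(\xi_0(x))|=\int_{\xi_0(x)}\|Df^k|_{T_y\cF}\|\,dy
\]
is a Borel function of $x$ for each $k\in\ZZ$. The same is then true of $|\xi_n(x)|$ and $\rho(\xi_n(x))$.

\begin{lemma}[The key identity]\label{l.key}
If $\mu$ has maximal $\cF$-entropy, then for all $m<n$ and $\mu$-almost every $x$,
\[
\mu^m_x(\xi_n(x))=\frac{\rho(\xi_n(x))}{\rho(\xi_m(x))}.
\]
\end{lemma}

\begin{proof}
Call the left side $p(x)$ and the right side $q(x)$. Both lie in $(0,1]$ almost everywhere, and $\int\log p\,d\mu=-(n-m)\HF$ by \eqref{e.entropy}.

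We claim that $\log q$ has the same integral. Let $u(x)=\log\rho(\xi_0(x))$. By scaling,
\[
\log q=-(n-m)\HF+v,\qquad\text{where } v=u\circ f^n-u\circ f^m.
\]
Put $u_k=\max(-k,\min(u,k))$ and $v_k=u_k\circ f^n-u_k\circ f^m$. Invariance gives $\int v_k^+\,d\mu=\int v_k^-\,d\mu$. Since $v_k^\pm$ increases to $v^\pm$, it follows that $\int v^+\,d\mu=\int v^-\,d\mu$. These integrals are finite, because $q\le1$ forces $v\le(n-m)\HF$. So $\int v\,d\mu=0$, as claimed. Thus
\begin{equation}\label{e.log}
\int\log\frac qp\,d\mu=0.
\end{equation}

Next, let $P$ range over the elements of $\xi_n$ in $\xi_m(x)$ with $\mu^m_x(P)>0$. By superadditivity,
\begin{equation}\label{e.super}
\int\frac qp\,d\mu^m_x=\sum_P\frac{\rho(P)}{\rho(\xi_m(x))}\le1.
\end{equation}
Integrating \eqref{e.super} over $x$ and using \eqref{e.log}, we get
\[
\int\Big(\frac qp-1-\log\frac qp\Big)\,d\mu\le0.
\]
The function $t-1-\log t$ is non-negative and vanishes only at $t=1$. Hence $p=q$ almost everywhere.
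\end{proof}

\subsection{Finishing the proof of Theorem \ref{t.main}}

\begin{lemma}\label{l.disks}
If $\mu$ has maximal $\cF$-entropy, then for $\mu$-almost every $x$, every $m\in\ZZ$ and every disk $I\subset\xi_m(x)$,
\[
\mu^m_x(I)=\frac{\rho(I)}{\rho(\xi_m(x))}.
\]
\end{lemma}

\begin{proof}
Write $Q=\xi_m(x)$ and $\sigma=\mu^m_x$. For almost every $x$, the identity of Lemma~\ref{l.key} holds at $\sigma$-almost every point, for all $n>m$. So each element $P\subset Q$ of $\xi_n$ has $\sigma(P)=\rho(P)/\rho(Q)$ or $\sigma(P)=0$.

Let $U$ be a relatively open subset of $Q$, and let $U_n$ be the union of the elements of $\xi_n$ contained in $U$. Their diameters tend to zero, so $U_n$ increases to $U$. By superadditivity,
\begin{equation}\label{e.open}
\sigma(U)=\lim_{n\to\infty}\sigma(U_n)\le\frac{\rho(U)}{\rho(Q)}.
\end{equation}
In particular $\sigma$ has no atoms, by Proposition~\ref{p.rho}(3). Apply \eqref{e.open} to the interior $U$ of $I$ and to $V=Q\setminus\overline I$:
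\[
1=\sigma(U)+\sigma(V)\le\frac{\rho(U)+\rho(V)}{\rho(Q)}\le1.
\]
Thus \eqref{e.open} is an equality for $U$, which differs from $I$ by at most two points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
(1) Almost all elements of $\eta$ and of $\xi_m$ have non-empty interior in their leaf, and a leaf contains only countably many disjoint sets of this kind. So, modulo a null set, each of the two partitions cuts the elements of the other into countably many pieces. By transitivity, for almost every $x$ and all $m$,
\[
\mu^\eta_x(\,\cdot\mid\xi_m(x))=\mu_x^{\eta\vee\xi_m}=\mu^m_x(\,\cdot\mid\eta(x)),
\]
where the outer terms are normalized restrictions to sets of positive measure. By Lemma~\ref{l.partition} we can choose $m$ with $D=\eta(x)\subset\xi_m(x)$. The left side is then $\mu^\eta_x$, and Lemma~\ref{l.disks} gives
\[
\mu_x^\eta(I)=\frac{\mu^m_x(I)}{\mu^m_x(D)}=\frac{\rho(I)}{\rho(D)}.
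\]

(2) By (1) and Proposition~\ref{p.rho}, both measures are non-atomic and $\mu_x^\eta(I)\asymp_{C^2}\nu(I)$ for every disk $I\subset D$. These inequalities pass to open subsets of $D$, which are countable disjoint unions of disks. They then pass to Borel sets by outer regularity.

(3) Choose $n_k\to\infty$ such that $e^{-n_k\HF}|f^{n_k}(D)|\to\rho(D)$ and $\nu^D_{n_k}$ converges to some $\nu\in\Gamma(D)$. For every disk $I\subset D$,
\[
\nu(I)=\lim_{k\to\infty}\nu^D_{n_k}(I)\ge\frac{\rho(I)}{\rho(D)}=\mu_x^\eta(I).
\]
As in (2), this gives $\nu\ge\mu^\eta_x$. Both are probability measures, so they are equal.

Finally, almost every $x$ satisfies $\mu^m_x(\supp\mu)=1$ for all $m$. By Lemmas~\ref{l.partition} and~\ref{l.disks}, each disk in $\cF(x)$ has positive $\mu_x^m$-measure for some $m$, and so it meets $\supp\mu$. As $\supp\mu$ is closed, it contains $\cF(x)$. Hence $\supp\mu$ is the closure in $M$ of a union of leaves, and such a closure is again a union of leaves.
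\end{proof}

\section{Rigidity}\label{s.rigidity}

An invariant probability measure is a \emph{Gibbs $\cF$-state} if its conditional measures on the plaques of foliation boxes are absolutely continuous with respect to length. For ergodic $\mu$ and $f$ of class $C^{1+\alpha}$, the next result is \cite[Theorem 4.1]{BSYY}. As in that paper, the transfer function compares the length of a small set with its dynamical size.

\begin{theorem}\label{t.rigidity}
Let $f$, $\cF$ and $\mu$ be as in Theorem~\ref{t.main}, and suppose that $\mu$ is a Gibbs $\cF$-state. Then there is a Borel function $\phi:M\to\RR$ such that
\[
\log J=\phi\circ f-\phi+\HF\qquad\text{$\mu$-almost everywhere.}
\]
\end{theorem}

\begin{proof}
Consider the Borel functions, defined almost everywhere,
\[
\phi_n(x)=\log\frac{|\xi_n(x)|}{\rho(\xi_n(x))}\qquad(n\ge1).
\]
Let $Q$ be a typical element of $\xi_0$ and $\sigma$ its conditional measure. By Lemma~\ref{l.partition} and transitivity, $\sigma$ is a normalized restriction of the conditional measure on a plaque. So it has a density $g$ with respect to length, and $0<g<\infty$ holds $\sigma$-almost everywhere. The $\xi_n$ induce increasingly fine countable partitions of $Q$ with diameters tending to zero. Lemma~\ref{l.key} and the martingale convergence theorem therefore give
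\[
e^{-\phi_n(y)}=\rho(Q)\,\frac{\sigma(\xi_n(y))}{|\xi_n(y)|}\longrightarrow\rho(Q)\,g(y)\qquad\text{for $\sigma$-almost every $y$.}
\]
Thus $\phi=\lim_n\phi_n$ exists and is finite $\mu$-almost everywhere; set $\phi=0$ elsewhere. Since $\xi_n(f(x))=f(\xi_{n+1}(x))$, scaling gives
\[
\phi_n(f(x))-\phi_{n+1}(x)=\log\frac{|f(\xi_{n+1}(x))|}{|\xi_{n+1}(x)|}-\HF.
\]
The quotient is the average of the continuous function $J$ over $\xi_{n+1}(x)$, so it tends to $J(x)$. Letting $n\to\infty$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLS}
E.~Bedford, M.~Lyubich and J.~Smillie,
\emph{Polynomial diffeomorphisms of $\mathbb C^2$. IV: The measure of maximal entropy and laminar currents},
Invent. Math. \textbf{112} (1993), 77--125.

\bibitem{BFT}
J.~Buzzi, T.~Fisher and A.~Tahzibi,
\emph{A dichotomy for measures of maximal entropy near time-one maps of transitive Anosov flows},
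Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{55} (2022); arXiv:1904.07821.

\bibitem{BSYY}
J.~Buzzi, Y.~Shi, F.~Yang and J.~Yang,
\emph{Margulis measures on expanding foliations: construction and rigidity},
arXiv:2607.13556 (2026).

\bibitem{CPZ}
V.~Climenhaga, Ya.~Pesin and A.~Zelerowicz,
\emph{Equilibrium states in dynamical systems via geometric measure theory},
Bull. Amer. Math. Soc. \textbf{56} (2019), 569--610.

\bibitem{HHW}
H.~Hu, Y.~Hua and W.~Wu,
\emph{Unstable entropies and variational principle for partially hyperbolic diffeomorphisms},
Adv. Math. \textbf{321} (2017), 31--68.

\bibitem{HSX}
Y.~Hua, R.~Saghin and Z.~Xia,
\emph{Topological entropy and partially hyperbolic diffeomorphisms},
Ergodic Theory Dynam. Systems \textbf{28} (2008), 843--862.

\bibitem{Humbert}
T.~Humbert,
\emph{Unstable entropy for Anosov diffeomorphisms on tori isotopic to Anosov linear maps},
arXiv:2610.24647 (2026).

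\bibitem{L84}
F.~Ledrappier,
\emph{Propri\'et\'es ergodiques des mesures de Sina\"{\i}},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{59} (1984), 163--188.

\bibitem{LS}
F.~Ledrappier and J.-M.~Strelcyn,
\emph{A proof of the estimation from below in Pesin's entropy formula},
Ergodic Theory Dynam. Systems \textbf{2} (1982), 203--219.

\bibitem{LY}
F.~Ledrappier and L.-S.~Young,
\emph{The metric entropy of diffeomorphisms. Part I: Characterization of measures satisfying Pesin's entropy formula},
Ann. of Math. \textbf{122} (1985), 509--539.

\bibitem{Margulis}
G.~A.~Margulis,
\emph{Certain measures associated with U-flows on compact manifolds},
Funct. Anal. Appl. \textbf{4} (1970), 55--67.

\bibitem{Rokhlin}
V.~A.~Rokhlin,
\emph{Lectures on the entropy theory of measure-preserving transformations},
Russian Math. Surveys \textbf{22} (1967), no.~5, 1--52.

\bibitem{TY}
A.~Tahzibi and J.~Yang,
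\emph{Invariance principle and rigidity of high entropy measures},
Trans. Amer. Math. Soc. \textbf{371} (2019), 1231--1251.

\bibitem{UVYY}
R.~Ures, M.~Viana, F.~Yang and J.~Yang,
\emph{Thermodynamical $u$-formalism I: measures of maximal $u$-entropy for maps that factor over Anosov},
arXiv:2011.02637.

\bibitem{Yang}
J.~Yang,
\emph{Entropy along expanding foliations},
Adv. Math. \textbf{389} (2021); arXiv:1601.05504.

\end{thebibliography}

\end{document}
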